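# Hyperbolic 3-manifolds with cyclically presented fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary word $w$, we describe the closed hyperbolic 3-manifolds whose fundamental groups are the cyclically presented groups $G_n(w)$. With finitely many exceptions, they are Dehn fillings of cyclic covers of finitely many one-cusped manifolds. When the cusped manifold is orientable, they are cyclic branched covers of a knot in a lens space. For monotone recurrences that give such covers for all large $n$, we show that the knot is a $(1,1)$-knot. This rests on a new case of the rank-versus-genus problem. We also treat the two groups left open by Howie and Williams.

## 1. Introduction

Fix a word $w$ in $x_0,x_1,\dots$. Let $\theta$ be the shift $x_i\mapsto x_{i+1}$, and put
$$G_n(w)=\langle x_0,\dots,x_{n-1}\mid w,\theta w,\dots,\theta^{n-1}w\rangle\qquad(\text{subscripts mod } n).$$
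Substituting $x_i=t^ixt^{-i}$ in $w$ gives a word $W$. Put
$$\Gamma=\langle x,t\mid W\rangle,\qquad E_n=\Gamma/\langle\langle t^n\rangle\rangle=G_n(w)\rtimes\mathbb Z_n .$$
Define $\varphi:\Gamma\to\mathbb Z$ by $\varphi(x)=0$, $\varphi(t)=1$. Call $n$ **good** if $G_n(w)$ is the fundamental group of a closed hyperbolic 3-manifold. Manifolds need not be orientable, cusped manifolds have finite volume, and lens spaces include $S^3$ and $S^2\times S^1$.

### Previous results

Dunwoody [D] constructed cyclic presentations from a family of symmetric Heegaard diagrams. His manifolds are exactly the strongly cyclic branched covers of $(1,1)$-knots, by Grasselli–Mulazzani [GM] and Cattabriga–Mulazzani [CM]. Williams [W] lists the other known constructions.

In the converse direction, the results I know of concern particular families of words, as in [M, BV, HW]. Howie and Williams [HW] determined which groups $G_n(x_0x_mx_k^{-1})$ are 3-manifold groups, except for $H(9,4)$ and $H(9,7)$. Here $H(n,m)=G_n(x_0x_mx_1^{-1})$.

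A cusped orientable manifold has *tunnel number one* if removing a neighbourhood of some proper arc from its compact core leaves a genus two handlebody. It is conjectured that this holds whenever the fundamental group has two generators and one relator; see [FST]. The case of two parabolic generators was treated by Adams [A], and toroidal manifolds were studied by Boileau and Weidmann [BW]. In general the rank and Heegaard genus of a hyperbolic manifold can differ [L].

### New results

The first two theorems apply to every word, and assume no Heegaard diagram or spine.

**Theorem A.** *For every word $w$ there are finitely many triples $(N,\mu,\psi)$ with the following properties.*

1. *$N$ is a one-cusped hyperbolic 3-manifold, $\mu\in\pi_1N$ is peripheral, $\pi_1N/\langle\langle\mu\rangle\rangle$ is cyclic, and $\psi:\pi_1N\to\mathbb Z$ is a homomorphism.*
2. *For all but finitely many good $n$, one of the triples has $\gcd(\psi(\mu),n)=1$ and $G_n(w)\cong\pi_1M_n$. Here $M_n$ is obtained from the $n$-fold cyclic cover of $N$ defined by $\psi$ by Dehn filling along $\mu^n$.*

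*If $N$ is orientable, then $M_n$ is an $n$-fold strongly cyclic cover of the lens space $N(\mu)$, branched over the core of the filling.*

Call $w$ a *recurrence* if it involves at least two of the $x_i$ and the one of largest subscript occurs exactly once.

**Theorem B.** *Suppose every positive integer divides some good $n$. Then the largest residually finite quotient of $\Gamma$ is the group of a one-cusped hyperbolic 3-manifold, with $t$ peripheral.*

*For a recurrence $w$, the following are equivalent:*

1. *every positive integer divides some good $n$;*
2. *every sufficiently large even $n$ is good;*
3. *$\Gamma=\pi_1N$ for a one-cusped hyperbolic 3-manifold $N$, with $t$ peripheral.*

For the Fibonacci word $x_0x_1x_2^{-1}$, the manifold $N$ is the non-orientable Gieseking manifold.

Call a recurrence *monotone* if it has the form
$$w=x_0^{\pm1}\,x_1^{a_1}\cdots x_{k-1}^{a_{k-1}}\;x_k^{\pm1}\;x_{k-1}^{b_{k-1}}\cdots x_1^{b_1},\qquad a_j,b_j\in\mathbb Z. \tag{1}$$
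Examples are the words of Fibonacci type with three distinct subscripts, the generalized Fibonacci and Sieradski words, and the figure-eight word $x_0^{-1}x_1^2x_2^{-1}x_1$. For these words we obtain a converse to Dunwoody's construction.

**Theorem C.** *Let $w$ be a monotone recurrence satisfying the conditions of Theorem B, with $N$ orientable. Then $N$ is the complement of a fibred $(1,1)$-knot with meridian $t$. Hence $G_n(w)$ is the group of a Dunwoody manifold for every $n$.*

The same method proves a case of the tunnel number conjecture.

**Theorem D.** *Let $N$ be an orientable cusped hyperbolic 3-manifold with $\pi_1N=\langle a,b\mid U=V\rangle$, where $U,V$ are positive words. Suppose some homomorphism $\pi_1N\to\mathbb Z$ is positive on $a$ and $b$, as happens when $U$ and $V$ have equal length. Then $N$ has tunnel number one.*

**Theorem E.** *$H(9,4)$ is not a 3-manifold group. $H(9,7)$ is not a 3-manifold group unless it equals its abelianization $\mathbb Z_{37}$.*

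I do not decide whether $H(9,7)$ is cyclic, or whether either group is finite. The finite exceptional set in Theorem A is not given effectively.

Standard results on 3-manifolds, including geometrization and rigidity, are used freely.

## 2. The shift is an isometry of order $n$

The use of Mostow rigidity for the shift goes back at least to [M]. We need to know in addition that the shift acts faithfully.

**Lemma 1.** *If $n$ is good, then $E_n$ is a cocompact lattice in $\operatorname{Isom}\mathbb H^3$.*

*Proof.* Put $G=G_n(w)$. Suppose $\theta^{n/p}$ acts trivially on $G$ for a prime $p\mid n$. Sun [Su] proved that every finite abelian group is a summand of the first homology of some finite cover of a given closed hyperbolic 3-manifold. So the presentation complex of $G$ has a finite cover $X$ such that $H_1(X)$ has $p$-torsion.

Since $x_i=x_{i+n/p}$ in $G$, adding $n/p$ to the labels of edges and 2-cells defines an action of $C=\mathbb Z_p$ on $X$ that fixes all vertices. The chain groups $C_2(X)$ and $C_1(X)$ are free $\mathbb ZC$-modules of equal rank. Thus $Q=\operatorname{coker}\partial_2$ has a square presentation matrix, which gives
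$$\dim\operatorname{Tor}_1^{\mathbb ZC}(Q,\mathbb F_p)\le\dim\operatorname{Tor}_0^{\mathbb ZC}(Q,\mathbb F_p).$$

Each edge is homotopic to its translates relative to its endpoints, so $C$ acts trivially on $Q\cong H_1(X)\oplus\mathbb Z^r$. A summand $\mathbb Z$ contributes $1$ to each side of the inequality. A summand $\mathbb Z_{p^a}$ contributes $2$ to the left and $1$ to the right. Torsion prime to $p$ contributes nothing. This is a contradiction.

So $\theta$ has order $n$. As $G$ is torsion-free and centreless, no nontrivial power of $\theta$ is inner. Hence $E_n$ embeds in $\operatorname{Aut}G$, and Mostow rigidity finishes the proof. ∎

## 3. Proofs of Theorems A and B

We pass to a limit of the lattices $E_n$, in the manner of Culler–Shalen, Bestvina and Paulin. We use three results.

* A cocompact lattice in $\operatorname{Isom}\mathbb H^3$ does not split nontrivially over a virtually cyclic (possibly finite) subgroup.
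* (Jørgensen–Klein [JK].) Suppose representations $\rho_i$ of a finitely generated group in $\mathrm{PSL}_2(\mathbb C)$ have discrete non-elementary images and converge to $\rho$. Then $\rho$ has discrete non-elementary image, and $\ker\rho\subset\ker\rho_i$ for large $i$.
* (Dehn filling [O].) Let $P_j$ be the cusp groups of a cusped hyperbolic manifold group $B$. Let $K_j\lhd P_j$ avoid a certain finite set of nontrivial elements. Then each $P_j/K_j$ embeds in $B/\langle\langle\bigcup K_j\rangle\rangle$.

### Step 1. The lattices lie on a curve

Consider the representations $\Gamma\to O^+(3,1)=\operatorname{Isom}\mathbb H^3$ under which $t$ fixes a point of $\mathbb H^3$. They form a semialgebraic set. By semialgebraic choice, there is a semialgebraic subset $\mathcal S$ containing exactly one point of each conjugacy class. For each good $n$, Lemma 1 gives a point $r_n\in\mathcal S$ with kernel $\langle\langle t^n\rangle\rangle$.

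If $\rho\in\mathcal S$ is near $r_n$ and $\operatorname{tr}\rho(t)=\operatorname{tr}r_n(t)$, then $\rho(t)^n=1$. Local rigidity of $E_n$ then gives $\rho=r_n$. So $r_n$ is isolated in its fibre of the function $\operatorname{tr}\rho(t)$. The points of $\mathcal S$ that are isolated in their fibres form a semialgebraic set of dimension at most one.

Take the closure of this set in projective space. Each of its points has a neighbourhood consisting of that point and finitely many half-branches. Write
$$\operatorname{Isom}\mathbb H^3=\mathrm{PGL}_2(\mathbb C)\rtimes\mathbb Z_2 .$$
By Puiseux's theorem, a half-branch has an injective parametrization $\rho_s$, $0<s<\varepsilon$, with matrix entries in the field $\mathbb K$ of convergent Laurent series in $s$.

Fix a half-branch. Let $I$ be the set of $s$ for which $\rho_s=r_n$ for some $n=n(s)$. By compactness, it is enough to assume that $I$ accumulates at $0$ and to find one triple that works for all small $s\in I$. Note that $n(s)\to\infty$ as $s\to0$. From now on $s\in I$ and $n=n(s)$.

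Let $L$ be the image of $\Gamma$ in $\mathrm{PGL}_2(\mathbb K)\rtimes\mathbb Z_2$. Then $E_n=L/\langle\langle t^n\rangle\rangle$, and by analyticity:

$(*)$ *An element of $L$ killed by $\rho_s$ for arbitrarily small $s$ is trivial.*

The map $\varphi$ descends to $L$, because $E_n$ detects it modulo $n$. An element of finite order in $L$ lies in $\ker\varphi$, so it maps into the torsion-free groups $G_n(w)$. By $(*)$, $L$ is torsion-free. For $A\le L$, let $A^+$ be its orientation-preserving subgroup.

### Step 2. Small subgroups

**Lemma 2.** *Suppose $A\le L$ has virtually cyclic image for arbitrarily small $s$. Then $A^+$ is abelian. If $A$ contains a power $\mu$ of $t$, then $\mu^n$ is central in $A$.*

*Proof.* Finite subgroups of $E_n$ embed in $\mathbb Z_n$. An infinite orientation-preserving virtually cyclic subgroup preserves a geodesic, and two of its elements commute unless one is an involution reversing that geodesic. So if $a,b\in A^+$ do not commute, $(*)$ gives $a^2=1$ or $b^2=1$. This is impossible, since $L$ is torsion-free.

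We have $\mu^n\in A^+$, because $\rho_s$ kills it. If $\mu\notin A^+$, then $A=A^+\langle\mu\rangle$, so $\mu^n$ is central. If $\mu\in A^+$ and $g\in A$, then $[g,\mu]$ is a product of two commuting elements whose images have finite order. Its image lies in $G_n(w)$ and is therefore trivial. By $(*)$, $[g,\mu]=1$. ∎

The group $L$ acts on the Bruhat–Tits tree $\mathcal T$ of $\mathrm{PGL}_2(\mathbb K)$, which we subdivide to avoid inversions. The function $\operatorname{tr}^2/\det$ is bounded on $\rho_s(t^2)$, so $t$ fixes a vertex.

**Lemma 3.** *If $C\le L$ fixes an edge of $\mathcal T$, then each $\rho_s(C)$ is virtually cyclic.*

*Proof.* After conjugation, $C^+$ consists of matrices holomorphic at $s=0$ whose values there are invertible and upper triangular. Conjugate further by $\operatorname{diag}(s^{1/2},1)$. Now every element of $C^+$ converges to a diagonal matrix as $s\to0$, and every commutator converges to the identity.

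By Jørgensen's inequality, for small $s$ the images of two given commutators generate an elementary subgroup of $G_n(w)$. Such a subgroup is cyclic. By $(*)$, $C^+$ is metabelian. Solvable subgroups of a cocompact lattice are virtually cyclic. ∎

### Step 3. Reduction to a vertex stabilizer

Call $(B,\mu)$ *admissible* if:

* $B\le L$ is finitely generated and $H_*(B;\mathbb Q)\to H_*(L;\mathbb Q)$ is an isomorphism;
* $\mu=t^d\in B$ with $d\ge1$;
* for all small $s$, we have $\gcd(d,n)=1$ and $\rho_s$ induces an isomorphism $B/\langle\langle\mu^n\rangle\rangle\to E_n$.

The pair $(L,t)$ is admissible. Choose an admissible pair and a $B$-invariant subtree of $\mathcal T$ with as few $B$-orbits of edges as possible. This number is finite, and we claim that it is zero.

Otherwise, collapse all but one orbit of edges. This expresses $B$ as an HNN extension or a possibly trivial amalgam over an edge group $C$, with $\mu$ in a vertex group.

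Replace the vertex and edge groups by their images in $E_n$. The resulting group is a quotient of $B$ in which $\mu^n=1$, and it maps to $E_n$ compatibly with $\rho_s$. So it equals $E_n$. By Lemma 3 this splitting of $E_n$ is trivial. Hence $B=A*_CB'$, and one factor has the same image as $C$.

The two factors cannot both have this property for arbitrarily small $s$, since Lemma 2 would then make $E_n$ virtually abelian. So we may assume $\rho_s(A)=\rho_s(C)$ for all small $s$.

Let $K=\ker(\rho_s|_A)$. Then $A=KC$, and $K\le A^+$ is abelian. Put $C'=C\langle\mu^n\rangle$ if $\mu\in A$, and $C'=C$ otherwise. The subgroup $K\cap C'$ is normalized by $K$ and $C$, so it is normal in $A$. The quotient map on $A$ and the map $\rho_s$ on $B'$ define a homomorphism
$$B\longrightarrow \big(A/(K\cap C')\big)*_{\rho_s(C')}E_n .$$
It kills $\mu^n$, so it kills $K$. Therefore $K\le C'$ and $A=C'$.

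If $\mu\notin A$, this says $B=B'$, contradicting minimality. So $\mu\in A$ and
$$A=C\langle\mu^n\rangle. \tag{2}$$
Then $\mu^{1-jn}\in C$ for some $j$. Hence $C\cap\langle\mu\rangle=\langle\mu^e\rangle$ with $e\geq1$ and $\gcd(e,n)=1$. We check that $(B',\mu^e)$ is admissible.

* By (2), $A/\langle\mu^n\rangle=C/\langle\mu^{en}\rangle$. Hence $E_n=B'/\langle\langle\mu^{en}\rangle\rangle$.
* The subgroup $C$ has finite index in $A$, with central coset representatives. So $C\to A$ is a rational homology isomorphism. By Mayer–Vietoris, so is $B'\to B$.
* The group $A^+$ centralizes the semisimple element $\mu^2$ of infinite order, so it is diagonalizable. A diagonalizable subgroup of a finitely generated linear group is finitely generated, because the unit group of a finitely generated domain is. So $C$ is finitely generated, and hence so is $B'$.

But $B'$ preserves a subtree with fewer orbits of edges. This proves the claim.

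Thus, starting from $(L,t)$, finitely many of these replacements lead to an admissible pair $(B,\mu)$ in which $B$ fixes a vertex. If $d=1$ at the end, then $e=1$ and $A=C$ at each stage, so $B=L$.

### Step 4. The limit manifold

Replace $s$ by $s^2$ and conjugate so that $B$ fixes the standard vertex. Then $\rho_s|_B$ converges as $s\to0$. By [JK] applied to $B^+$, and by $(*)$, the limit is discrete, non-elementary and faithful. Put $N=\mathbb H^3/B$. The element $\mu^2$ has infinite order and is a limit of elliptic elements, so it is parabolic.

Suppose $N$ has infinite volume. Then its compact core has negative Euler characteristic, so $1-b_1(L)+b_2(L)<0$. As $L$ has two generators, $b_1(L)=2$ and $b_2(L)=0$. By Stallings [St], a map from a free group to a group with $b_2=0$ is injective if it is an isomorphism on $H_1(\,\cdot\,;\mathbb Q)$. So $L$ is free on $x,t$, and $E_n=\mathbb Z*\mathbb Z_n$. This is false, so $N$ has finite volume.

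Let $P$ be the cusp group containing $\mu$. By Lemma 2, $\mu^n$ is central in $P$. For large $n$, the group $P/\langle\mu^n\rangle$ and all the other cusp groups embed in $E_n$. Since $E_n$ contains no $\mathbb Z^2$, there is only one cusp.

Let $\psi=\varphi|_B$ and $B_n=\psi^{-1}(n\mathbb Z)$. Since $\psi(\mu)=d$ is prime to $n$, the powers of $\mu$ represent all cosets of $B_n$. So the corresponding cover has one cusp, and
$$B_n/\langle\langle\mu^n\rangle\rangle=G_n(w).$$
The virtually cyclic group $(P\cap B_n)/\langle\mu^n\rangle$ embeds in $G_n(w)$, so it is infinite cyclic. Therefore the cusp of the cover is a torus on which $\mu^n$ is a simple closed curve, and $G_n(w)=\pi_1M_n$.

Finally, $B/\langle\langle\mu\rangle\rangle=E_n/\langle\langle t\rangle\rangle$ is cyclic. If $N$ is orientable, then $\mu$ is primitive in $P$, because $\mu^n$ is primitive in $P\cap B_n$. So $N(\mu)$ is a lens space, and the cyclic cover extends to the stated branched cover. This proves Theorem A. ∎

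### Proof of Theorem B

Choose good $n_i$ divisible by $i!$. After passing to a subsequence, the points $r_{n_i}$ tend to the end of one half-branch. The integer $d$ is prime to $n_i$ for large $i$, so $d=1$ and $L=\pi_1N$. This group is residually finite. Every finite quotient of $\Gamma$ kills $t^{n_i}$ for large $i$, so it factors through $L$. Thus $L$ is the largest residually finite quotient of $\Gamma$.

If $w$ is a recurrence, the Freiheitssatz shows that $\Gamma$ is an ascending HNN extension of a finitely generated free group. Such groups are residually finite [BS], so condition 1 implies condition 3.

Assume condition 3. Since $\varphi(t)=1$, the cover defined by $\varphi$ modulo $2$ has one cusp, which is a torus on which $t^2$ is primitive. By Thurston's orbifold Dehn filling theorem, filling it along $t^n$ gives a closed hyperbolic orbifold for large even $n$. The manifold $M_n$ covers this orbifold, so condition 2 holds. Condition 2 clearly implies condition 1. ∎

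## 4. An equivariant uncrossing lemma

Free splittings of the group of a bordered surface can be projected to arcs [HH, BI]. We need a version that is exactly compatible with a given homeomorphism. We combine the classical exchange argument for shortest representatives with the matrix-tree theorem.

Let $\Sigma$ be a compact connected oriented surface with boundary, with $F=\pi_1\Sigma$ of rank $k\ge2$. Let $h$ be an orientation-preserving homeomorphism of $\Sigma$. Let $P$ be either empty or a single point $p\in\partial\Sigma$ fixed by $h$. The group $G$ of the mapping torus acts on $\widetilde\Sigma$, each $g$ acting as a lift of $h^{\varphi(g)}$, where $\varphi:G\to\mathbb Z$ has kernel $F$.

A **side** is a component of the preimage of $\partial\Sigma\setminus P$. Let $Z$ consist of the ends of $F$ and the lifts of $P$. The sides and $Z$ together form the boundary circle of the compactification of $\widetilde\Sigma$.

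A **partition** is a decomposition of $Z$ into two nonempty closed sets. Two partitions are *nested* if a part of one is contained in a part of the other.

A partition *splits* a side if it separates the two ends of that side. It splits a finite, positive, even number of sides. A **matching** of the partition is a pairing of its split sides in which no two pairs are linked on the circle. Two matchings *cross* if a pair of one is linked with a pair of the other.

**Lemma 4.** *Every partition $\sigma$ has a matching $m$ such that $m$ and $gm$ do not cross for any $g\in G$ for which $\sigma$ and $g\sigma$ are nested.*

*Proof.* Give $\Sigma\setminus P$ a complete hyperbolic metric with geodesic boundary and, if $P\ne\emptyset$, a flaring end at $p$. Any two sides have a common perpendicular. Realize a matching $m$ by these perpendiculars, and let $\ell(m)$ be their total length. The function $\ell$ is $F$-invariant.

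*Exchange.* Suppose that $\sigma$ and $g\sigma$ are nested and that $m$ crosses $gm$. Choose parts $Z_1\subset Z_2$ of the two partitions. The arcs of $m$ bound a region $Y_1$ whose set of ideal points is $Z_1$. Those of $gm$ similarly bound a region $Y_2$.

The regions $Y_1\cap Y_2$ and $Y_1\cup Y_2$ again have ideal sets $Z_1$ and $Z_2$. Each $Y_i$ meets a side in the empty set, a ray or the whole side. If both meet it in rays, these point the same way, since $Z_1\subset Z_2$. So the frontier of each new region has one endpoint on each side split by the corresponding partition, and no other endpoints.

The two frontiers therefore determine matchings $m'$ of $\sigma$ and $gm''$ of $g\sigma$. Their total length is $\ell(m)+\ell(gm)$, and they have corners. Discarding closed components and straightening strictly reduces this length.

The matchings $m'$ and $m''$ depend only on the cyclic order of the sides. Indeed, since each matching consists of disjoint arcs, that order determines which arcs cross, the order of crossings along each arc, and the order of endpoints along each side. Hence
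$$\ell(\gamma m)+\ell(\gamma gm)>\ell(\gamma m')+\ell(\gamma gm'')\qquad\text{for all }\gamma\in G. \tag{3}$$

*Summation.* Suppose the lemma fails. For each of the finitely many matchings $m$ of $\sigma$, choose $g,m',m''$ as above and put $d(m)=\varphi(g)$. Define $f_m:\mathbb Z\to\mathbb R$ by $f_m(\varphi(\gamma))=\ell(\gamma m)$. With $z$ the shift operator, $(zf)(j)=f(j+1)$, inequality (3) says
$$(1+z^{d(m)})f_m-f_{m'}-z^{d(m)}f_{m''}>0 \tag{4}$$
at every integer.

Form a directed graph on the matchings, with an edge $m\to m'$ of weight $1$ and an edge $m\to m''$ of weight $z^{d(m)}$. Restrict to a strongly connected component with no outgoing edges. The left sides of (4) are the entries of $\Lambda f$, where $\Lambda$ is the weighted Laplacian of this component.

Let $c_m$ be the sum, over spanning trees directed towards $m$, of the product of the edge weights. This is a nonzero Laurent polynomial in $z$ with nonnegative coefficients. The directed matrix-tree theorem, which holds over any commutative ring, says that the row vector $c=(c_m)$ satisfies $c\Lambda=0$. Apply $c_m$ to (4) and sum over $m$. We obtain $0>0$, a contradiction. ∎

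## 5. Unknotting tunnels

Keep the notation of §4. Let $F$ act freely and cocompactly on a tree $T$. If $P\neq\emptyset$, fix an $F$-equivariant map from the lifts of $p$ to the vertices of $T$. Each edge of $T$ then divides $Z$ in two.

**Proposition 5.** *Suppose that $h$ is pseudo-Anosov and that its mapping torus $N$ has at most two boundary tori. Suppose there is a partition $\sigma$ such that:*

* *every edge of $T$ defines a $G$-translate of $\sigma$;*
* *every $g\sigma$ with $0\le\varphi(g)\le k-1$ is defined by an edge of $T$.*

*Then $N$ has tunnel number one. If $\partial N$ is connected and $P=\{p\}$, the tunnel can be chosen so that the orbit of $p$ lies on the boundary of the complementary handlebody and meets one of its meridian discs exactly once.*

*Proof.* If $\partial N$ is disconnected, we may forget $P$.

*Disjoint arcs.* Let $m$ be given by Lemma 4. Since $\sigma$ separates ends of $F$, some arc of $m$ joins different boundary lines of $\widetilde\Sigma$. Partitions defined by edges of one tree are nested. So the translates of this arc with $0\le\varphi(g)\le k-1$, once straightened, are pairwise disjoint or equal.

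They project to disjoint essential simple arcs $\alpha_0,\dots,\alpha_{k-1}$, where $\alpha_i$ is isotopic to $h^i\alpha_0$ in $\Sigma\setminus P$. No two are isotopic, as $h$ is pseudo-Anosov. Isotope $h$, fixing $P$, so that $h\alpha_i=\alpha_{i+1}$ for $i\le k-2$.

*The complement consists of annuli.* Let $S_j$ be $\Sigma$ cut along $\alpha_0,\dots,\alpha_{j-1}$, so that $\chi(S_j)=1-k+j$. We show by induction that $S_j$ has no disc component for $j\le k-1$. This is clear for $j\le1$.

Suppose that $S_j$ has none but $S_{j+1}$ has one, where $1\le j\le k-2$. Let $R$ be the union of the components of $S_j$ with negative Euler characteristic. It is nonempty. The arc $\alpha_j$ either cuts off a disc or spans an annulus, so $R$ can be isotoped into $S_{j+1}\subset hS_j$, and hence into $hR$.

By iteration, $R$ can be isotoped off $h^i\alpha_0$ for every $i\ge0$. This is impossible, because $\alpha_0$ and $h^i\alpha_0$ fill $\Sigma$ for large $i$. It follows that $S=S_{k-1}$, which has Euler characteristic zero, is a union of annuli.

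*The last arc spans an annulus.* The surface $S_k$ is both $S$ cut along $\alpha_{k-1}$ and $hS$ cut along $\alpha_0$. Counting annuli shows that $\alpha_{k-1}$ spans an annulus of $S$ if and only if $\alpha_0$ spans an annulus of $hS$.

Suppose neither does. Then $h$ permutes the core curves of $S$ up to isotopy, so they are peripheral. Hence $S$ consists of collars of an $h$-invariant set of boundary circles missed by the arcs. So $N$ has two boundary tori, both ends of $\alpha_0$ lie on the first, and $S$ consists of collars of the circles on the second.

The axis in $T$ of such a circle crosses an edge, which defines a translate of $\sigma$. So some arc of $m$ projects to an arc $\beta$ with an end on the second torus. It is essential and disjoint from $\alpha_0,\dots,\alpha_{k-2}$, so it lies in one of the collars and has its other end on the first torus. Start again with $\beta$ in place of $\alpha_0$. Since $\beta$ meets both tori, this case cannot recur.

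*The handlebody.* Flow $\alpha_0$ through $N$ until it reaches $\alpha_{k-1}$. It sweeps out an embedded band, whose exterior $H$ is homeomorphic to the exterior of $\alpha_0$. Cutting $H$ along $S_k$ gives $S\times[0,1]$, a union of solid tori.

The surface $S_k$ consists of annuli and one disc $D$. Each annulus identifies an entire end of one component of $S\times[0,1]$ with an entire end of another. The remaining two ends are joined along $D$. Since $H$ is connected, the components form a single cycle. So $H$ cut along $D$ is a solid torus, and $H$ is a genus two handlebody.

If $P=\{p\}$, the orbit of $p$ lies in $\partial H$. It passes once through one component of $S\times[0,1]$ and then closes up. So the cycle has length one, and the orbit meets $D$ exactly once. ∎

### Proof of Theorem D

Let $\varphi:\pi_1N\to\mathbb Z$ be surjective and positive on $a$ and $b$, and put $F=\ker\varphi$. Cancel common prefixes and suffixes of $U$ and $V$. Then $UV^{-1}$ is cyclically reduced and is not a proper power. By Lyndon's theorem, the universal cover $\widetilde X$ of the presentation complex is contractible.

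Extend $\varphi$ to an equivariant height function on $\widetilde X$. We can do this so that each 2-cell is a bigon with ascending sides $U$ and $V$, foliated by level arcs. Each vertex is the top of exactly one 2-cell, whose corner there joins the two descending edges. The same holds for bottoms and ascending edges.

Thus all ascending and descending links are single edges. By Morse theory [BB], every level set is a tree. As the level passes an integer, this tree changes by collapsing the level arcs of the cells that end and expanding those of the cells that begin. So each 2-cell divides the ends of $F$ in a way that is independent of the level and equivariant under $\pi_1N$.

Let $T$ be the level set at height $\varphi(U)-\frac12$. The graph $T/F$ has $\varphi(a)+\varphi(b)$ vertices and $\varphi(U)$ edges. So $F$ is free of rank $k\le\varphi(U)$. By Stallings' fibration theorem $N$ fibres with fibre group $F$, and the monodromy is pseudo-Anosov because $N$ is hyperbolic. There are at most two cusps, since $b_1(N)\le2$.

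Let $\sigma$ be defined by a 2-cell whose bottom has height $0$. The translate of this cell by $g$ meets $T$ exactly when $0\le\varphi(g)<\varphi(U)$. So Proposition 5 applies with $P=\emptyset$. ∎

### Proof of Theorem C

Let $\epsilon$ and $\delta$ be the exponents of $x_0$ and $x_k$ in (1). In $\Gamma$, where $\theta$ is conjugation by $t$, define
$$y_1=x_0^{\epsilon},\qquad y_{j+1}=x_j^{b_j}y_jx_j^{a_j},\qquad z_j=\theta^{-j}(y_j).$$
The relation $w=1$ becomes $z_k=x_0^{-\delta}$. Tietze transformations then present $\Gamma$ as $F\rtimes\langle t\rangle$, where $F$ is free on $z_1,\dots,z_k$ and
$$\theta(z_1)=z_k^{-\delta\epsilon},\qquad \theta(z_{j+1})=z_k^{-\delta b_j}\,z_j\,z_k^{-\delta a_j}\quad(1\le j<k). \tag{5}$$

So $N$ fibres with fibre group $F$ and pseudo-Anosov monodromy. Since $t$ is peripheral and $\varphi(t)=1$, we can choose the monodromy to fix a boundary point $p$ whose orbit represents $t$. The lifts of $p$ are identified with $F$, and $t$ acts on them by $\theta$.

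Let $T$ be the Cayley tree for $z_1,\dots,z_k$, and let $\sigma_j$ be the partition defined by the edge from $1$ to $z_j$. By (5), $\theta$ induces an isomorphism from $T$ with its $z_1$-edges collapsed to $T$ with its $z_k$-edges collapsed. This isomorphism takes $z_{j+1}$-edges to $z_j$-edges. Hence $t\sigma_{j+1}$ is an $F$-translate of $\sigma_j$, and Proposition 5 applies with $\sigma=\sigma_k$.

Cut the filling solid torus of $N(t)$ along two meridian discs into two balls. Choose the first to be a thin 2-handle attached to $H$ along $t$. Since $t$ meets a meridian disc of $H$ once, its union with $H$ is a solid torus that meets the core knot in a trivial arc. The second ball together with the tunnel is another such solid torus. So the knot is a $(1,1)$-knot.

The group $G_n(w)$ is the fundamental group of the strongly cyclic branched cover defined by $\varphi$ modulo $n$. This cover is a Dunwoody manifold by [CM]. ∎

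## 6. Proof of Theorem E

Let $m\in\{4,7\}$, let $G=H(9,m)$, and let $E=G\rtimes\langle t\mid t^9\rangle$. The resultant of $1+X^m-X$ and $X^9-1$ shows that $G^{\rm ab}$ has order $19$ for $m=4$ and $37$ for $m=7$.

Put $y=xt^m$, $a=t^{1-m}$ and $u=y^{-1}t$. The defining relation becomes $u=yay^{-1}$. So $E=\langle t,u\rangle$, the elements $a$ and $u$ are conjugate of order $3$, and
$$t^{-1}ut=u^{-1}au. \tag{6}$$
In particular, $\langle a,u\rangle$ is normal of index at most $3$ in $E$.

**Every action of $E$ on a tree has a fixed point.** Otherwise $\operatorname{Fix}(a)$ and $\operatorname{Fix}(u)$ are at some distance $r>0$. Since $t$ commutes with $a$, the set $\operatorname{Fix}(t^{-1}ut)$ is at distance $r$ from $\operatorname{Fix}(a)$. But $\operatorname{Fix}(u^{-1}au)$ is at distance $2r$ from it, contradicting (6).

**Every image of $E$ in $\mathrm{PSL}_2(\mathbb C)$ is solvable.** We may assume that $a$ and $u$ have nontrivial images. Lift these to matrices $A,B$ of trace $1$, and put $\tau=\operatorname{tr}AB^{-1}$. By (6),
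$$\tau=\operatorname{tr}(AB^{-1}A^{-1}B)=\tau^2-\tau .$$
If $\tau=0$, the image of $\langle a,u\rangle$ is a quotient of the tetrahedral group. If $\tau=2$, it is reducible.

Now suppose $G=\pi_1M$. Since $G$ is finitely generated and $G^{\rm ab}$ has odd order, we may take $M$ closed and orientable.

*Suppose $G$ is infinite.* By the fixed point property and Stallings' theorem on ends, $E$ and $G$ are one-ended. So $M$ is irreducible. It is not a Sol manifold, since $G$ has no quotient of order $2$. The action of $G$ on its canonical JSJ tree extends to $E$, so the JSJ decomposition is trivial. Hence $M$ is hyperbolic or Seifert fibred.

In the Seifert case the base orbifold is hyperbolic, because every Euclidean 2-orbifold group has a quotient of order $2$ or $3$. Mostow rigidity, or Nielsen realization on the base, now gives a non-solvable image of $E$ in $\operatorname{Isom}\mathbb H^3$. It preserves orientation, since $E$ is generated by elements of odd order. This is a contradiction.

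*So $G$ is finite.* A finite 3-manifold group whose abelianization has order prime to $6$ is cyclic or of the form $\mathrm{SL}_2(5)\times\mathbb Z_q$. In the second case $G/Z(G)\cong A_5$, and $\theta^3$ acts trivially on this quotient. As $m\equiv1 \pmod 3$, the relations $x_ix_{i+m}=x_{i+1}$ then kill every generator of the quotient, which is absurd. So $G$ is cyclic.

**$H(9,4)$ is not cyclic.** In $\mathbb F_{64}$ choose $\omega$ and $\zeta$ with $\omega^2+\omega+1=0$ and $\zeta^3+\zeta+1=0$. Put $\alpha_0=\zeta+\omega^2$, and define matrices in $\mathrm{SL}_2(\mathbb F_{64})$ by
$$A=\begin{pmatrix}\omega^2&0\\0&\omega\end{pmatrix},\qquad B_0=\begin{pmatrix}\alpha_0&1\\ \alpha_0^2+\alpha_0+1&\alpha_0+1\end{pmatrix},\qquad B_{i+1}=B_i^{-1}AB_i .$$
Write $B_i=\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_i&\alpha_i+1\end{pmatrix}$. Multiplying out gives
$$\alpha_{i+1}=\alpha_i^2+\alpha_i+\omega,\qquad \beta_{i+1}=(\alpha_i+1)\beta_i,\qquad \gamma_{i+1}=\alpha_i\gamma_i .$$
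Since $\zeta^2+\zeta=\zeta^4$, we get $\alpha_i=\zeta^{4^i}+\omega^2$. Any three consecutive values of $\zeta^{4^i}$ are the three roots of $X^3+X+1$. Evaluating this polynomial at $\omega$ and $\omega^2$ gives
$$\alpha_{i+3}=\alpha_i,\qquad\beta_{i+3}=\omega\beta_i,\qquad\gamma_{i+3}=\omega^2\gamma_i .$$
Thus $B_{i+3}=AB_iA^{-1}$, and subscripts may be read modulo $9$.

Put $X_i=B_{-i}^{-1}A$. With $j=-i$,
$$X_iX_{i+4}=B_j^{-1}AB_{j-4}^{-1}A=B_j^{-1}B_{j-1}^{-1}A^2=B_{j-1}^{-1}A=X_{i+1}.$$
So $x_i\mapsto X_i$ is a homomorphism from $H(9,4)$ to $\mathrm{SL}_2(\mathbb F_{64})$. It is nontrivial because $B_0\ne A$. The order $64\cdot4095$ of the target is prime to $19$, so $H(9,4)\not\cong\mathbb Z_{19}$. ∎
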